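\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\epsi}{\varepsilon}
\newcommand{\intpart}[1]{\left\lfloor#1\right\rfloor}

\title{A short proof of the generalized Pohst inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In their work on number fields with one complex place and small regulator, Battistoni and Molteni bounded
the product $\prod_{i<j}|1-y_i/y_j|$ in degrees five to nine, by a computer-assisted argument involving
about 150 auxiliary inequalities. We give a short proof which needs no computer and is the same in all
degrees. It recovers their sharp bound in degree five, improves the other four, and gives the exact
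supremum, conjectured by Battistoni, in every degree $n\geq 4$.
\end{abstract}

\maketitle

\section{Introduction}
To list the number fields of a given signature $(r_1,r_2)$ with small regulator, one first bounds their
discriminant. The method of Astudillo, Diaz y Diaz and Friedman~\cite{ADF} does this through an inequality
of Remak~\cite{Remak}, and its success depends on the size of
\[
 P_{n,r_2}(y_1,\ldots,y_n)\coloneqq\prod_{1\leq i<j\leq n}\left|1-\frac{y_i}{y_j}\right|,
 \qquad 0<|y_1|\leq\cdots\leq|y_n|,
\]
where the $y_i$ consist of $r_2$ pairs of non-real conjugate numbers and $n-2r_2$ real numbers.

Remak's bound $P_{n,r_2}\leq n^{n/2}$ holds in every signature. For real numbers, Pohst~\cite{Pohst}
obtained $P_{n,0}\leq 2^{\intpart{n/2}}$ when $n\leq 11$, and the restriction on $n$ was removed
independently by Battistoni and Molteni~\cite{BM1} and by Raposo~\cite{Raposo1}. Raposo~\cite{Raposo2}
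then refined the bound to $2^{\min(p,m)}$, where $p$ and $m$ count the positive and the negative $y_i$.
Recently Kominers~\cite{Kominers} found a short proof of this refinement by convexity and induction.

Less is known for $r_2=1$. Friedman and Ram\'irez-Raposo~\cite{FR} proved $P_{7,1}\leq e^6$, and
Battistoni~\cite{Battistoni} conjectured the supremum of $P_{n,1}$ from numerical experiments. Let
\[
 M\coloneqq\frac{3^{15/2}}{4\cdot 7^{7/2}}
 =\Big(\frac{27}{28}\Big)^{3/2}\cdot\frac67\cdot\frac97=1.0435\ldots
\]
Battistoni and Molteni~\cite[Theorems~1 and~2]{BM2} proved that
\begin{equation}\label{eqBM}
 P_{5,1}\leq 16M,\quad P_{6,1}\leq 34.89,\quad P_{7,1}\leq 65.81,\quad P_{8,1}\leq 80,\quad
 P_{9,1}\leq 233.1,
\end{equation}
the first bound being sharp. Their proof, the only one we know of, examines each position of the
conjugate pair separately and, for $n\geq6$, each vector of signs. It relies on about 150 inequalities,
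most of them established by machine computation of iterated resultants. We prove the following statement
by hand.

\begin{theorem}\label{thMain}
For every $n\geq4$,
\[
 \sup P_{n,1}=
 \begin{cases}
  2^{(n+4)/2}    & \text{if $n$ is even},\\
  2^{(n+3)/2}\,M & \text{if $n$ is odd}.
 \end{cases}
\]
\end{theorem}

This is Battistoni's conjecture for $r_2=1$, as stated in~\cite[Sections~1 and~8]{BM2}. It contains both
theorems of~\cite{BM2}, and it gives a discriminant bound in every degree.

\begin{corollary}\label{corSmall}
We have $P_{5,1}\leq 16M=16.6965\ldots$ and
\[
 P_{6,1}\leq 32,\quad P_{7,1}\leq 32M<33.4,\quad P_{8,1}\leq 64,\quad P_{9,1}\leq 64M<66.8.
\]
The constants $16M$, $32$, $32M$, $64$, $64M$ are best possible. In particular, \eqref{eqBM} holds.
\end{corollary}

\begin{corollary}\label{corDisc}
Let $K$ be a primitive number field of degree $n\geq4$ and signature $(n-2,1)$, with discriminant $d_K$
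and regulator $R_K$. Let $\gamma_r$ denote the Hermite constant in dimension $r$. Then
\[
 \log|d_K|\leq (n+4)\log2+\sqrt{\gamma_{n-2}\,\frac{n^3-n-6}{3}}\,\big(\sqrt{n-1}\,R_K\big)^{1/(n-2)}.
\]
\end{corollary}

The idea is to split $P_{n,1}$ into three products. The logarithm of the first is an integral over all
intervals of the real line, and the integrand is controlled by the inequality $k\leq k^2$ for integers.
The other two involve only the positive and only the negative entries, respectively, and in each of them
all but two entries can be discarded. What is left follows from the inequality of arithmetic and geometric
means (AM--GM).

Several ingredients come from earlier work. The view of the real entries as signed charges, counted by
$p$ and $m$, is Raposo's~\cite{Raposo2}. The convexity of $\log(1+e^{-t})$ in logarithmic coordinates is
the key point of~\cite{Kominers}, where it excludes interior maxima in the real case. We use it instead
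through the classical representation of a convex function as a mixture of triangular functions, familiar
from P\'olya's criterion~\cite{Polya}. The description of the conjugate pair by a cosine $g$ and the
extremal point in degree five are taken from~\cite{Battistoni,BM2}.

The paper is organized as follows. Section~\ref{secCor} deduces the corollaries.
Section~\ref{secReal} presents the integral formula in the totally real case, and
Section~\ref{secSplit} defines the splitting for $r_2=1$. Section~\ref{secProof} estimates the three
products and proves Theorem~\ref{thMain}; no result from the papers cited above is needed for this.
Section~\ref{secFinal} contains some remarks on the method and on the applications.

\section{Proof of the corollaries}\label{secCor}
Corollary~\ref{corSmall} is the range $5\leq n\leq9$ of Theorem~\ref{thMain}. For Corollary~\ref{corDisc}
we use two standard estimates, due to Minkowski and Remak (see~\cite[Sections~2 and~3]{ADF}). Here
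$m_K(\eta)$ is the Euclidean length of a unit $\eta$ in the logarithmic lattice of $K$.

\begin{proposition}\label{propRemak}
Let $K$ have degree $n\geq3$ and signature $(n-2,1)$. There is a unit $\eta\neq\pm1$ in $K$ with
$m_K(\eta)\leq\sqrt{\gamma_{n-2}}\,(\sqrt{n-1}\,R_K)^{1/(n-2)}$. If a unit $\eta$ generates $K$ and
$\eta_1,\ldots,\eta_n$ are its conjugates, ordered by absolute value, then
\[
 \log|d_K|\leq2\log P_{n,1}(\eta_1,\ldots,\eta_n)+m_K(\eta)\sqrt{(n^3-n-6)/3}.
\]
\end{proposition}

A primitive field has no subfields other than $\Q$ and itself, so it is generated by any unit
$\eta\neq\pm1$. Since $M<\sqrt2$, Theorem~\ref{thMain} gives $2\log P_{n,1}\leq(n+4)\log2$, and
Corollary~\ref{corDisc} follows.

\section{The totally real case}\label{secReal}
Consider finitely many non-zero real numbers $\epsi_je^{t_j}$, with $\epsi_j=\pm1$, of which $p$ are
positive and $m$ are negative. Put $x_{ij}\coloneqq e^{-|t_i-t_j|}$. The factor associated with two of
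these numbers is $1-\epsi_i\epsi_jx_{ij}$, whichever is the larger, so we need not order them. Writing
$1-x=(1-x^2)/(1+x)$ for the pairs of equal sign, we get
\begin{equation}\label{eqReal}
 \prod_{i<j}(1-\epsi_i\epsi_jx_{ij})=V\prod_{\substack{i<j\\ \epsi_i=\epsi_j}}(1-x_{ij}^2),
 \qquad\text{where}\quad V\coloneqq\prod_{i<j}(1+x_{ij})^{-\epsi_i\epsi_j}.
\end{equation}

For $0<b\leq1$ and $L\geq0$ let $f_b(L)\coloneqq\log(1+be^{-L})$. The second derivative
\[
 f_b''(L)=\frac{be^{-L}}{(1+be^{-L})^2}
\]
is positive and increases with $b$. We shall integrate over the set of all intervals $I=[\alpha,\beta]$,
$\alpha<\beta$, with the measure $dI=d\alpha\,d\beta$, and we write $|I|=\beta-\alpha$. Since $f_b$ and
$f_b'$ vanish at infinity, for $t\leq t'$ we have
\begin{equation}\label{eqIntervals}
 \int_{I\ni t,t'}f_b''(|I|)\,dI
 =\int_{-\infty}^{t}\int_{t'}^{\infty}f_b''(\beta-\alpha)\,d\beta\,d\alpha=f_b(t'-t).
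\end{equation}
Let $p_I$ and $m_I$ count the indices $j$ with $t_j\in I$ and with $\epsi_j=1$ and $\epsi_j=-1$,
respectively. Put $d_I\coloneqq p_I-m_I$ and $A(I)\coloneqq f_1''(|I|)$.

\begin{lemma}\label{lemV}
We have $\int p_IA\,dI=p\log2$, $\int m_IA\,dI=m\log2$ and
\[
 \log V=\int\frac{p_I+m_I-d_I^2}{2}\,A\,dI.
\]
\end{lemma}
\begin{proof}
The first two formulas follow from~\eqref{eqIntervals} with $t=t'=t_j$. For the third,
apply~\eqref{eqIntervals} to each term of $\log V=-\sum_{i<j}\epsi_i\epsi_jf_1(|t_i-t_j|)$, and note that
$d_I^2=p_I+m_I+2\sum\epsi_i\epsi_j$, the sum being over the pairs $i<j$ with $t_i,t_j\in I$.
\end{proof}

\noindent{\bf Remark:} as $d_I$ is an integer, $d_I^2\geq|d_I|$, and the last integrand is at most
$\min(p_I,m_I)A$. Hence $P_{n,0}\leq V\leq2^{\min(p,m)}$, which is Raposo's form of Pohst's inequality.

\section{The splitting for \texorpdfstring{$r_2=1$}{r2=1}}\label{secSplit}
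Multiplying all the $y_i$ by a non-zero real number does not change $P_{n,1}$. We may therefore suppose
that the conjugate pair is $-g\pm i\sqrt{1-g^2}$ with $0\leq g<1$. For the real entries we keep the
notation of Section~\ref{secReal}, so that now $p+m=n-2$, and we set
\[
 x_j\coloneqq e^{-|t_j|},\qquad q_\pm(x)\coloneqq1\pm2gx+x^2.
\]
The conjugate pair contributes the factor $2\sqrt{1-g^2}$. The two factors linking it to
$y=\epsi_je^{t_j}$ have product $(1+2gy+y^2)/\max(1,y^2)=q_{\epsi_j}(x_j)$. Thus
\begin{equation}\label{eqP}
 P_{n,1}=2\sqrt{1-g^2}\,\prod_jq_{\epsi_j}(x_j)\prod_{i<j}(1-\epsi_i\epsi_jx_{ij}).
\end{equation}
By continuity, in proving the upper bound we may assume $g>0$.

Define $c_0$ by
\[
 1+c_0\coloneqq\max_{0\leq x\leq1}(1-x^2)q_+(x).
\]
Here $(1-x^2)q_+(x)=1+2gx(1-x^2)-x^4$. This is larger than $1$ for small $x>0$ and is at most $1+2gx$. It
is also at most $1+g$, because $2x(1-x^2)\leq(1+x^2)(1-x^2)\leq1$. Hence $0<c_0\leq g$, and for any
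$c\in[c_0,g]$ the weight
\[
 W(x)\coloneqq1+\min(2gx,c)
\]
satisfies
\begin{equation}\label{eqW}
 (1-x^2)q_+(x)\leq W(x)\qquad(0\leq x\leq1).
\end{equation}
Fix such a $c$; in the end it will be either $c_0$ or $g$. Put $E_+\coloneqq q_+/W$ and
$E_-\coloneqq q_-W$, and define
\[
 U\coloneqq V\prod_jW(x_j)^{\epsi_j},\qquad
 S_\pm\coloneqq\prod_{\epsi_j=\pm1}E_\pm(x_j)\prod_{\substack{i<j\\ \epsi_i=\epsi_j=\pm1}}(1-x_{ij}^2).
\]
The weights cancel in the product, so~\eqref{eqReal} and~\eqref{eqP} give
\begin{equation}\label{eqSplit}
 P_{n,1}=2\sqrt{1-g^2}\;U\,S_+S_-.
\end{equation}

\section{Proof of Theorem~\ref{thMain}}\label{secProof}

\subsection{Estimate for \texorpdfstring{$U$}{U}}
The weight $W$ can also be expressed by~\eqref{eqIntervals}, so the argument of Section~\ref{secReal}
extends from $V$ to $U$.

\begin{lemma}\label{lemU}
We have $U\leq2^p$ and $U\leq2^m(1+c)^{p-m}$. If $c=g$, then also $U\leq2^m(1+3g)$.
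\end{lemma}
\begin{proof}
Let $s\coloneqq\log(2g/c)>0$ and $J\coloneqq[-s,s]$, so that
$\log W(x_j)=f_c(\operatorname{dist}(t_j,J))$. Put $B(I)\coloneqq f_c''(|I|)$, and let $C(I)$ be $B(I)$ if
$I$ meets $J$ and $0$ otherwise. Then $0\leq C\leq B\leq A$, because $c\leq1$.

An interval containing $t_j$ meets $J$ exactly when it contains the point of $J$ nearest to $t_j$. So
$\log W(x_j)=\int_{I\ni t_j}C\,dI$ by~\eqref{eqIntervals}, and Lemma~\ref{lemV} gives
\[
 \log U=\int T\,dI,\qquad T\coloneqq\frac{p_I+m_I-d_I^2}{2}\,A+d_IC.
\]
For every integer $k$ and every $\theta\in[0,A]$ we have
\[
 k\theta\leq\max(k,0)\,A\leq\frac{k^2+k}{2}\,A.
\]
Taking for $(k,\theta)$ the pairs $(d_I,C)$, $(-d_I,B-C)$ and $(d_I-1,C)$, we obtain respectively
\[
 T\leq p_IA,\qquad T\leq m_IA+d_IB,\qquad T\leq m_IA+C.
\]
Since $\int d_IB\,dI=(p-m)\log(1+c)$ by~\eqref{eqIntervals}, the first two inequalities integrate to the
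first two claims. For the third, the left endpoints of the intervals of length $L$ which meet $J$ fill a
segment of length $L+2s$, whence
\[
 \int C\,dI=\int_0^\infty(L+2s)f_c''(L)\,dL=f_c(0)-2sf_c'(0)=\log(1+c)+\frac{2sc}{1+c}.
\]
If $c=g$, then $s=\log2$. As $2^\lambda\leq1+\lambda$ for $0\leq\lambda\leq1$, we conclude that
\[
 U\leq2^m(1+g)\,2^{2g/(1+g)}\leq2^m(1+3g).\qedhere
\]
\end{proof}

\subsection{Estimate for \texorpdfstring{$S_+$ and $S_-$}{S+ and S-}}
Put
\[
 K_+\coloneqq\frac{2+2g}{1+c},\qquad K_-\coloneqq(1+c)\max(1,2-2g).
\]

\begin{lemma}\label{lemTwo}
For $0\leq x\leq1$ and $0\leq v\leq u\leq1$ we have
\begin{align}
 E_\pm(x)(1-x^2)&\leq1,\label{eqOne}\\
 E_\pm(u)E_\pm(v)(1-u^2v^2)&\leq K_\pm.\label{eqTwo}
\end{align}
\end{lemma}
\begin{proof}
For $E_+$, inequality~\eqref{eqOne} is~\eqref{eqW}. For $E_-$ it follows from AM--GM, since
$W(x)\leq1+2gx$ and the non-negative numbers $q_-(x)$, $1+2gx$, $1-x^2$ have sum $3$.

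For~\eqref{eqTwo} we use the following identity, which is checked by expanding:
\begin{equation}\label{eqId}
 q_\pm(u)q_\pm(v)=(2\pm2g)\,q_\pm(uv)-(1-u)(1-v)\big[(1\pm2g)(1+uv)+u+v\big].
\end{equation}

\emph{The sign $+$.} If $u<1/2$, then~\eqref{eqOne} gives $E_+(u)E_+(v)\leq16/9<2\leq K_+$. If
$u\geq1/2$, then $W(u)=1+c$, and~\eqref{eqId} and~\eqref{eqW} give
\[
 E_+(u)E_+(v)(1-u^2v^2)\leq K_+\frac{q_+(uv)(1-u^2v^2)}{W(v)}\leq K_+\frac{W(uv)}{W(v)}\leq K_+.
\]

\emph{The sign $-$.} Let $z\coloneqq\min(v,1/2)$. Since $W(u)\leq1+c$ and $W(v)\leq1+2gz$, it suffices to
show that
\begin{equation}\label{eqMinus}
 q_-(u)\,q_-(v)\,(1+2gz)(1-u^2v^2)\leq\max(1,2-2g).
\end{equation}
For $1/2\leq g\leq1$ both $q_-(u)$ and $q_-(v)(1+2gz)$ are non-negative and non-increasing in $g$. Indeed,
$q_-(v)\leq1$ in this range, so the derivative of the latter is $2zq_-(v)-2v(1+2gz)\leq0$. We may thus
assume $g\leq1/2$.

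As $1+uv\geq u+v$, the bracket in~\eqref{eqId} is then at least $(2-2g)(u+v)$, and therefore
\[
 \frac{q_-(u)q_-(v)}{2-2g}\leq q_-(uv)-(1-u)(1-v)(u+v)\leq1+u^2v^2-2g\sigma,
\]
where $\sigma\coloneqq uv+(1-u)(1-v)(u+v)$. We claim that $\sigma\geq z$.
\begin{itemize}
 \item If $v\leq1/2$, then $(1-v)(u+v)\geq v$, so $\sigma\geq uv+(1-u)v=v$.
 \item If $v\geq1/2$, then $u+v\geq1$, so
       $\sigma\geq uv+(1-u)(1-v)=\frac12+\frac12(2u-1)(2v-1)\geq\frac12$.
\end{itemize}
Hence the left side of~\eqref{eqMinus} is at most
\[
 (2-2g)\cdot(1+u^2v^2-2gz)(1+2gz)(1-u^2v^2).
\]
The last three factors are non-negative and have sum $3$, so their product is at most $1$.
\end{proof}

\begin{lemma}\label{lemS}
We have $S_\pm\leq K_\pm$.
\end{lemma}
\begin{proof}
Suppose that at least three indices occur in $S_\pm$. For two of them, say $i$ and $j$, the points
$t_i,t_j$ are both $\geq0$ or both $\leq0$, and we may assume $|t_i|\leq|t_j|$. Then $x_{ij}\geq x_j$, so
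$E_\pm(x_j)(1-x_{ij}^2)\leq1$ by~\eqref{eqOne}. The other factors involving $j$ lie in $[0,1]$, so
deleting the index $j$ does not decrease $S_\pm$.

We are reduced to at most two indices. For two indices $i,j$, the claim follows from~\eqref{eqTwo}, since
$x_{ij}\geq x_ix_j$ by the triangle inequality. For one index or none it follows from~\eqref{eqTwo} with
$v=0$ or $u=v=0$, since $E_\pm(0)=1$.
\end{proof}

\subsection{The upper bound}
The parameter $c$ cancels in $K_+K_-$. By~\eqref{eqSplit} and Lemma~\ref{lemS}, for every $c\in[c_0,g]$ we
have
\begin{equation}\label{eqG}
 P_{n,1}\leq G\,U,\qquad G\coloneqq2\sqrt{1-g^2}\,K_+K_-=
 \begin{cases}
  8(1-g^2)^{3/2}          & \text{if } g\leq1/2,\\
  4(1-g)^{1/2}(1+g)^{3/2} & \text{if } g\geq1/2.
 \end{cases}
\end{equation}

\begin{lemma}\label{lemG}
We have $G\leq8$, $\ (1+c_0)\,G\leq8M$ and $(1+3g)\,G\leq16$.
\end{lemma}
\begin{proof}
The first claim is clear. Suppose $g\leq1/2$. For $0\leq x\leq1$ we have
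\[
 \frac32\cdot\frac{28}{27}(1-g^2)+\frac76(1-x^2)+\frac79\,q_+(x)=\frac72-\frac7{18}(x-2g)^2\leq\frac72.
\]
So AM--GM with weights $\frac32,1,1$ gives
\begin{equation}\label{eqM}
 (1-g^2)^{3/2}(1-x^2)\,q_+(x)\leq\Big(\frac{27}{28}\Big)^{3/2}\cdot\frac67\cdot\frac97=M,
\end{equation}
with equality for $x=2g=1/\sqrt7$. Taking the maximum over $x$ yields the second claim. For the third,
\[
 (1+3g)\,G\leq\tfrac45(5-5g)(2+2g)(1+3g)\leq\tfrac45\big(\tfrac83\big)^3<16.
\]
Now suppose $g\geq1/2$. Using $c_0\leq g$, and AM--GM with the exponents as weights, we get
\begin{align*}
 (1+c_0)\,G&\leq\tfrac4{\sqrt5}(5-5g)^{1/2}(1+g)^{5/2}\leq\tfrac4{\sqrt5}\big(\tfrac53\big)^3<8.3<8M,\\
 (1+3g)\,G&=\tfrac1{\sqrt6}(12-12g)^{1/2}(2+2g)^{3/2}(1+3g)\leq\tfrac1{\sqrt6}\big(\tfrac{10}3\big)^3<16.
 \qedhere
\end{align*}
\end{proof}

Let $h\coloneqq\intpart{(p+m)/2}=\intpart{n/2}-1$. We combine~\eqref{eqG} with Lemmas~\ref{lemU}
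and~\ref{lemG}.
\begin{itemize}
 \item If $p\leq m$, then $p\leq h$, and any choice of $c$ gives $P_{n,1}\leq2^p\,G\leq8\cdot2^h$.
 \item If $p\geq m+2$, then $m+1\leq h$, and $c=g$ gives $P_{n,1}\leq2^m(1+3g)\,G\leq8\cdot2^h$.
 \item If $p=m+1$, then $m=h$, and $c=c_0$ gives $P_{n,1}\leq2^m(1+c_0)\,G\leq8M\cdot2^h$.
\end{itemize}
The last case occurs only for odd $n$, and $M>1$. Since $8\cdot2^h$ equals $2^{(n+4)/2}$ for even $n$ and
$2^{(n+3)/2}$ for odd $n$, this is the upper bound in Theorem~\ref{thMain}.

\subsection{Sharpness}
For $n=4$, take $g=0$ and the real entries $1,-1$. Then~\eqref{eqP} gives $P_{4,1}=16$. For $n=5$ and the
real entries $x,1,-1$ with $0<x<1$, it gives
\[
 P_{5,1}=16\,(1-g^2)^{3/2}(1-x^2)\,q_+(x),
\]
which equals $16M$ for $x=2g=1/\sqrt7$. Finally, appending the entries $Y,-Y$ to $(y_1,\ldots,y_n)$, with
$Y>|y_n|$, multiplies the product by $2\prod_i|1-y_i^2/Y^2|$, which tends to $2$ as $Y\to\infty$. Hence
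$\sup P_{n+2,1}\geq2\sup P_{n,1}$, and Theorem~\ref{thMain} follows. \qed

\section{Final remarks}\label{secFinal}
The choice of $W$ can be explained as follows. Without a weight, \eqref{eqOne} would fail for the positive
entries, because of the term $2gx$ in $q_+$. The weight moves this term into $U$, where positive and
negative entries offset each other. Truncating the weight at $1+c_0$ makes the transfer lossless: at the
extremal point in degree five we have $U=2(1+c_0)$, $S_+=K_+$ and $S_-=K_-$.

The classifications of fields with small regulator in~\cite[Corollaries~1--5]{BM2} use $P_{n,1}$ only
through the bounds~\eqref{eqBM}, so Corollary~\ref{corSmall} can serve as their input.
Corollary~\ref{corSmall} also supplies the conjectured suprema assumed in~\cite{Battistoni} for the
signatures $(5,1)$ and $(6,1)$. These applications additionally require numerical computations and tables
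of number fields, which we have not rechecked. For the signature $(7,1)$, it is shown
in~\cite[Section~8]{BM2} that even the bound $64M$ is too weak for the method of~\cite{ADF}, so that case
needs a different idea.

\end{document}
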